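\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ac}{\mathsf a}
\newcommand{\us}{\underline\sigma}
\newcommand{\sm}{\sigma_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{High-dimensional CLT for Sums of Non-degenerate Random Vectors:\\ the Optimal Third-moment Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a normalized sum of independent centered vectors $X_1,\dots,X_n\in\R^p$ is within
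\[
C\,\frac{\log^{3/2}(ep)}{\sm\us^2\sqrt n}\cdot\frac1n\sum_{i=1}^n\E\|X_i\|_\infty^3
\]
of its Gaussian counterpart, uniformly over hyper-rectangles. Here $\sm^2$ and $\us^2$ are the smallest diagonal entry and the smallest eigenvalue of the average covariance matrix. No factor of $\log n$ appears. The bound is a special case of one that involves only coordinatewise third moments and a tail term. With a matching lower bound, it determines the worst-case error under $q\in(2,3]$ moments up to universal constants, jointly in the dimension, the moment and the smallest eigenvalue, which may be zero.
\end{abstract}

\section{Introduction}\label{sec:intro}

Since the work of \citet{CCK13,CCK17}, it has been known that sums of independent random vectors are close to Gaussian over hyper-rectangles even when the dimension $p$ far exceeds the sample size $n$. For non-degenerate covariance matrices, rates close to $n^{-1/2}$ were obtained by \citet{FK21} for log-concave vectors and by \citet{Lopes22} for sub-Gaussian vectors. \citet{KR20} showed that three moments are enough. Their bound has order $\log^2(ep)\sqrt{\log(pn)}\log(en)/\sqrt n$ times the largest third pseudo-moment, and it requires every summand to be non-degenerate. They raised three questions: whether averages over the summands can replace these worst-case quantities, what the right power of $\log p$ is, and what happens with fewer than three moments.

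Most later progress concerns lighter tails. For bounded vectors, \citet{CCK23} proved the rate $\log^{3/2}(ep)\log n/\sqrt n$ and showed that the power $3/2$ is necessary. \citet{AL26} removed the factor $\log n$, again for bounded vectors. Non-degeneracy was weakened by \citet{FKLZ23}, and then dropped by \citet{GZ26}, \citet{LM26} and \citet{CCKK26}. The last two papers reach $n^{-1/2}$ up to logarithms for light tails. With only three moments, however, the rate without non-degeneracy is $n^{-1/6}$ up to logarithms. The best third-moment bound of order $n^{-1/2}$ that we know of is that of \citet{BKR23}, which averages the moments but retains the logarithmic factors of \citet{KR20}.

This paper answers the three questions, with ordinary moments in place of pseudo-moments. We obtain a Berry--Esseen bound that
\begin{enumerate}
\item has the optimal factor $\log^{3/2}(ep)/\sqrt n$ under three moments, and involves only the average moment and the average covariance matrix;
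\item has the same optimal factor for sub-exponential coordinates, because its leading term uses coordinatewise moments only;
\item is unimprovable, up to a universal constant, for every moment order $q\in(2,3]$ and every value of the smallest eigenvalue.
\end{enumerate}

Section~\ref{sec:main} states the results and outlines the argument. Section~\ref{sec:comp} compares them with earlier bounds, and Section~\ref{sec:concl} lists what remains open. Section~\ref{sec:proof} proves the main theorem. The lemmas, the corollary and the lower bound are proved in the appendices.

\paragraph{Notation.} Throughout, $L=\log(ep)$, and $x(j)$ is the $j$-th coordinate of $x\in\R^p$. The largest absolute entry of a matrix is $\|\cdot\|_{\max}$. The vector $Z\sim N(0,I_p)$ is independent of everything else. We write
\[
\mu(U,V)=\sup_A|\P(U\in A)-\P(V\in A)|,
\]
where $A$ ranges over all products of intervals. Compact rectangles give the same supremum. For a nonempty compact $A=\prod_j[l_j,r_j]$, put
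\[
d_j^+(x)=x(j)-r_j,\qquad d_j^-(x)=l_j-x(j),\qquad M(x)=M_A(x)=\max_{j,\pm}d_j^\pm(x),\qquad A^u=\{M\le u\}.
\]
Each $A^u$ is a rectangle or is empty, $A^0=A$, and $M$ is $1$-Lipschitz for $\|\cdot\|_\infty$. The letters $C,c$ denote positive universal constants.

\section{Main Result}\label{sec:main}

Let $X_1,\dots,X_n$ be independent centered random vectors in $\R^p$ with finite second moments. Put
\[
\xi_i=X_i/\sqrt n,\qquad W=\sum_{i=1}^n\xi_i,\qquad \Sigma=\Cov(W),\qquad G\sim N(0,\Sigma).
\]
Let $\us^2=\lambda_{\min}(\Sigma)\ge0$, and assume that $\sm^2=\min_j\Sigma_{jj}$ is positive. The anti-concentration constant $\ac$ of $G$ is the least number such that $\P(u<M_A(G)\le u+\eps)\le\ac\eps$ for all $A$, $u\in\R$ and $\eps>0$. It satisfies
\begin{equation}\label{eq:naz}
\frac1{\sqrt{2\pi}\,\sm}\le\ac\le\frac{4\sqrt L}{\sm}.
\end{equation}
The first inequality follows by letting $A$ approach a half-space. The second is Nazarov's inequality \citep{Naz03,CCK17N} for the vector $(G,-G)$. For $B>0$, define
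\[
\gamma(B)=\max_j\sum_{i=1}^n\E\big[\xi_i(j)^2\,(|\xi_i(j)|\wedge B)\big],\qquad
\tau(B)=\sum_{i=1}^n\E\big[(1\wedge\ac\|\xi_i\|_\infty)\,\one\{\|\xi_i\|_\infty>B\}\big].
\]

\begin{thm}\label{thm:main}
There is a universal constant $\mathfrak C$ such that, for all $n,p\ge1$ and $B>0$,
\[
\mu(W,G)\le\mathfrak C\left\{\frac{\ac\,\gamma(B)}{B^2}+\tau(B)+\ac BL\,\one\{B^2L>\us^2\}\right\}.
\]
\end{thm}

The natural choice is $B=\us/\sqrt L$, for which the last term vanishes. Larger values of $B$ are useful when $\Sigma$ is singular or nearly so.

\begin{cor}\label{cor:main}
\textup{(a)} Let $2\le q\le3$ and $\beta_q=\sum_i\E\|\xi_i\|_\infty^q$. Then
\begin{equation}\label{eq:q}
\mu(W,G)\le C\ac\min\Big\{\beta_q\big(\sqrt L/\us\big)^{q-1},\ \beta_q^{1/q}L^{1-1/q}\Big\}.
\end{equation}
In particular,
\begin{equation}\label{eq:third}
\mu(W,G)\le C\,\frac{\log^{3/2}(ep)}{\sm\us^2\sqrt n}\cdot\frac1n\sum_{i=1}^n\E\|X_i\|_\infty^3 .
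\end{equation}
\textup{(b)} The norm in \eqref{eq:third} can be replaced by single coordinates at the price of a tail term:
\[
\mu(W,G)\le C\,\frac{\log^{3/2}(ep)}{\sm\us^2\sqrt n}\max_j\frac1n\sum_{i=1}^n\E|X_i(j)|^3+C\sum_{i=1}^n\P\Big(\|X_i\|_\infty>\us\sqrt{n/L}\Big).
\]
\textup{(c)} If $\E\exp(|X_i(j)|/D)\le2$ for all $i,j$, then $\mu(W,G)\le CD^3\log^{3/2}(ep)/(\sm\us^2\sqrt n)$.
\end{cor}

The proof is in Appendix~\ref{app:cor}. Some tail term is needed in (b). With $m$ marginal moments, Gaussian approximation can fail once $p$ exceeds $n^{m/2-1}$ by a power of $n$ \citep{KP23}. For $m\ge3$, part (b) and Markov's inequality give consistency up to that threshold, apart from logarithms.

\paragraph{Optimality in the Dimension, the Moment and the Eigenvalue.} Let $\mu^*_q(p,s,\beta)$ be the supremum of $\mu(W,G)$ over all $n$ and all $X_1,\dots,X_n$ with $\sm\ge1$, $\us\ge s$ and $\beta_q\le\beta$.

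\begin{thm}\label{thm:lower}
There are universal constants $c,C,p_0$ such that, for all $p\ge p_0$, $2<q\le3$, $0\le s\le1$ and $\beta>0$,
\[
c\,\mathcal R\le\mu_q^*(p,s,\beta)\le C\,\mathcal R,\qquad
\mathcal R=\min\Big\{1,\ \frac{\beta L^{q/2}}{s^{q-1}},\ \beta^{1/q}L^{3/2-1/q}\Big\}.
\]
\end{thm}
\begin{proof}
The upper bound follows from \eqref{eq:q} and \eqref{eq:naz}. See Appendix~\ref{app:lower} for the lower bound.
\end{proof}

Our examples are not identically distributed, and their $n$ is large in terms of the other parameters. They build on the skewed product examples of \citet[Proposition 1.1]{FK21} and \citet[Proposition 2.1]{CCK23}, which show that $L^{3/2}/\sqrt n$ is already necessary for i.i.d.\ vectors with identity covariance. Lower bounds of the order of the last entry of $\mathcal R$, without an eigenvalue constraint, appear in \citet{CCKK26}.

\subsection{Sketch of the Proof of Theorem~\ref{thm:main}}

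After truncation and rescaling, the summands are bounded by $2$ and the covariance is close to a matrix that dominates $LI_p$. We interpolate between the sum and $G$ in the Slepian--Stein manner of \citet{CCK13}. The task is to bound the expected third derivatives of a rectangle indicator smoothed at scale $\eps$. The difficulty is that a single summand can be much larger than $\eps$, so that these derivatives are not stable under its removal.

\paragraph{Integration by Parts.} Non-degeneracy provides vectors $a_j$ of small $\ell_1$-norm with $\Sigma a_j$ close to the $j$-th basis vector. This is the construction used to debias the lasso \citep[cf.][]{JM14}. Stein's identity in the direction $a_j$ lets us integrate by parts in the $j$-th coordinate of the non-Gaussian sum, with an error governed by coordinatewise third moments.

\paragraph{Counting the Nearby Faces.} We dominate the derivatives by weights that vary on the unit scale, and are therefore stable. These weights count the faces of the rectangle that lie near the sum. One integration by parts shows that, on average, only boundedly many faces are near (Lemma~\ref{lem:count}). This avoids the superfluous powers of $L$.

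\paragraph{Weighted Concentration.} Further integrations by parts bound the probability that one or two coordinates fall in windows of width $\eps$, relative to any such weight (Lemma~\ref{lem:conc}). The expected third derivatives then grow like $\eps^{-1}$, apart from a lower-order term, instead of $\eps^{-2}$. This is integrable along the interpolation, so no $\log n$ arises. The lemma is a weighted version of the concentration inequality approach in Stein's method \citep{CGS11}.

\section{Comparison with Earlier Results}\label{sec:comp}

\paragraph{Three moments.} The bounds of \citet[Theorem 1]{KR20} and \citet{BKR23} have the same denominator $\sm\us^2\sqrt n$ as \eqref{eq:third}, but with $\sm$ and $\us$ minimized over the individual summands. Their logarithmic factor is of order $L^2\sqrt{\log(pn)}\log(en)$. Inequality \eqref{eq:third} reduces it to $L^{3/2}$, and allows every summand to have a singular covariance matrix. One feature of \citet{KR20} is not retained: their pseudo-moments can be much smaller than moments when the summands are nearly Gaussian.

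\paragraph{Light tails.} Suppose that $\Sigma$ has unit diagonal. If $|X_i(j)|\le D$, Corollary~\ref{cor:main}(b) gives $CDL^{3/2}/(\us^2\sqrt n)$, since the tail term vanishes whenever $DL^{3/2}/(\us^2\sqrt n)\le1$. This is the theorem of \citet{AL26}, whose proof uses a different interpolation and relies on boundedness. For unbounded vectors, fix $\us$ and the tail scale. Then \citet{CCK23} give $(L^{3/2}\log n+L^2)/\sqrt n$ in the sub-Gaussian case, and \citet{CCKK26} give $L^{3/2}(\log n)^{3/2}/\sqrt n$ in the sub-exponential case. Corollary~\ref{cor:main}(c) improves both to $L^{3/2}/\sqrt n$.

\paragraph{Singular covariance.} For unit variances, the worst-case form of the bound of \citet{CCKK26} under $q$ moments is $\beta_q^{1/q}L^{3/2-1/q}(\log en)^{1/2-1/q}$. The second bound in \eqref{eq:q} removes the last factor for $2<q\le3$.

Those authors also announce a companion paper, which we have not seen, on bounds under a gap in the pairwise correlations. Such a gap cannot yield \eqref{eq:third}. To see this, let $g,g'$ be independent standard normals, let $y$ equal $2$ or $-1$ with probabilities $1/3$ and $2/3$, and put $W^\pm=(g+g',\,g-g',\,g\pm uy)$. Both vectors have the same covariance, with all correlations in $[0,1/\sqrt2]$. Splitting the Gaussian part into many summands makes $\beta_3=O(u^3)$. Yet the probabilities of the negative orthant, $\E\Phi(-\max\{|g'|,\pm uy\})$, differ by $u^2/(3\pi)+O(u^4)$. So the error can be of order $\beta_3^{2/3}$.

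\section{Conclusions and Future Directions}\label{sec:concl}

Theorems~\ref{thm:main} and~\ref{thm:lower} identify the worst-case error under at most three moments. We have not resolved the following questions.
\begin{enumerate}
\item With more than three moments and $\us\to0$, the bounds of \citet{CCKK26} can be much smaller than ours. Their conjectured logarithm-free bound for bounded vectors with arbitrary covariance does not follow from our argument.
\item We do not know whether \eqref{eq:third} has an equally sharp version in terms of pseudo-moments.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Auxiliary Lemmas}

The first lemma is a standard smoothing inequality \citep[cf.][Lemma 2.4]{FK21}.

\begin{lem}[Smoothing Inequality]\label{lem:smooth}
For any random vector $S$ and $\theta>0$,
\[
\mu(S,G)\le2\mu(S+\theta Z,G+\theta Z)+C\ac\theta\sqrt L .
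\]
\end{lem}

The other lemmas are stated in normalized units. They involve the universal constants
\[
\kappa=1/200,\qquad C_0\ge50,\qquad \lambda=4C_0+12,\qquad K .
\]
The constant $C_0$ is fixed in Appendix~\ref{app:count}, and $K$ is then taken sufficiently large. In these lemmas and their proofs, $C$ may depend on $C_0$ but not on $K$.

Fix $0<\delta\le1/K$ and a matrix $\bar\Sigma\succeq LI_p$ whose diagonal entries are at least $\sm^2$. Let $\cV(r)$ be the class of finite sums $V=\Gamma+\sum_i\zeta_i$ of independent centered vectors, with $\Gamma$ Gaussian, such that
\[
\|\zeta_i\|_\infty\le2,\qquad \max_j\sum_i\E|\zeta_i(j)|^3\le8\delta L,\qquad \|\Cov(V)-\bar\Sigma\|_{\max}\le rL .
\]
Write $V^i=V-\zeta_i$. Since $\|\Cov(\zeta_i)\|_{\max}\le(8\delta L)^{2/3}$,
\begin{equation}\label{eq:remove}
V\in\cV(r)\quad\Longrightarrow\quad V^i\in\cV(r+4\delta^{2/3}).
\end{equation}
For smooth $f$, put
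\[
\Rem(f,V)=\sum_{k,l}\max_i\sup_{\|y\|_\infty\le2}\big|\E\,\partial_{kl}f(V^i+y)\big|,
\]
with $\Rem(f,V)=0$ if there are no summands $\zeta_i$. We write $\partial_h$ for the derivative in the direction $h$, and $e_j$ for the $j$-th basis vector. All functions below, and their derivatives, grow at most exponentially.

\begin{lem}[Integration by Parts]\label{lem:ibp}
There are vectors $a_1,\dots,a_p$ with $\|a_j\|_1\le1/(\kappa L)$ such that every $V\in\cV(\kappa^2)$, with covariance $\Xi$, satisfies
\begin{equation}\label{eq:dual}
\|\Xi a_j-e_j\|_\infty\le2\kappa,\qquad a_j^\top\Xi a_j\le2/L .
\end{equation}
Moreover, whenever $\|a\|_1\le2/(\kappa L)$,
\begin{equation}\label{eq:ibp}
\big|\E\,\partial_{\Xi a}f(V)-\E[\langle a,V\rangle f(V)]\big|\le C\delta\,\Rem(f,V).
\end{equation}
\end{lem}

An \emph{exponential sum} is a finite sum $P(x)=\sum_kc_ke^{\langle w_k,x\rangle}$ with $c_k>0$ and $\|w_k\|_1\le2\lambda$. A \emph{weight} is a product of at most twenty exponential sums and reciprocals of exponential sums. We use in particular the exponential sum
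\begin{equation}\label{eq:H}
H(x)=1+e^{-C_0L}\sum_j\cosh(L\langle a_j,x\rangle),\qquad\text{which satisfies}\qquad \max_j|\langle a_j,x\rangle|\le(C_0+2)H(x).
\end{equation}

\begin{lem}[Stability]\label{lem:stab}
If $\omega$ is a weight, or a weight times $H$ or $H^2$, then
\begin{equation}\label{eq:stab}
\sum_{j_1,\dots,j_m}\ \sup_{\|y\|_\infty\le4}|\partial_{j_1\cdots j_m}\omega(x+y)|\le C\omega(x),\qquad m=0,1,2 .
\end{equation}
Consequently, for $0\le\eps\le1$, the quantities $\E\omega(V)$, $\E\omega(V^i)$ and $\E\omega(V+\eps Z)$ agree up to constant factors.
\end{lem}

Let $k_\eps(u)=1/(\eps\cosh(u/\eps))$.

\begin{lem}[Weighted Concentration]\label{lem:conc}
Let $\omega$ be a weight, $\kappa K\delta/2\le\eps\le1$, and $u,u'\in\R$.

\textup{(i)} If $V\in\cV(\kappa^2/2)$, then $\E[k_\eps(V(j)-u)\,\omega(V)]\le C\,\E[(H\omega)(V)]$ for every $j$.

\textup{(ii)} If $V\in\cV(\kappa^2/3)$ and $j\ne l$, then
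\[
\E[k_\eps(V(j)-u)\,k_\eps(V(l)-u')\,\omega(V)]\le C(1+\delta\eps^{-2})\,\E[(H^2\omega)(V)].
\]
\end{lem}

Given a nonempty compact rectangle $A$, define
\[
P_m=\sum_{j,\pm}e^{m\lambda d_j^\pm}\quad(m=1,2),\qquad \chi=\frac{P_1(1+P_1)^8}{(1+P_2)^5}.
\]

\begin{lem}[Counting Lemma]\label{lem:count}
If $V\in\cV(\kappa^2)$, then $\E[(H^2\chi)(V)]\le C\big(\E e^{-|M(V)|}+\ac\big)$.
\end{lem}

\begin{lem}[Derivative Lemma]\label{lem:der}
Let $\kappa K\delta/2\le\eps\le1$ and $V\in\cV(\kappa^2/4+2\delta)$. Put $U(x)=\P(x+\eps Z\in A)$ and $\Omega=\E[(H^2\chi)(V+\eps Z)]$. Then
\[
\sum_{j,k}|\E\,\partial_{jk}U(V)|\le\frac{C\Omega}{\eps},\qquad
\sum_{j,k,l}\max_i\sup_{\|y\|_\infty\le2}|\E\,\partial_{jkl}U(V^i+y)|\le C\Big(\frac1\eps+\frac{\delta}{\eps^3}\Big)\Omega .
\]
\end{lem}

Lemmas~\ref{lem:smooth}--\ref{lem:stab} are proved in Appendix~\ref{app:easy}, and Lemmas~\ref{lem:conc}--\ref{lem:der} in Appendices~\ref{app:conc}--\ref{app:der}. Sums of entrywise suprema of derivatives are also used by \citet{CCK23} and \citet{AL26}.

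\subsection{Proof of Theorem~\ref{thm:main}}

From now on $K$ is fixed, and $C$ may depend on it. Put $Q=\sum_i\P(\|\xi_i\|_\infty>B)$ and
\[
\eta=\gamma(B)/B^2+BQ+BL\,\one\{B^2L>\us^2\}>0 .
\]
We may assume that $\ac B\le4$. Indeed, this follows from \eqref{eq:naz} if $B^2L\le\us^2$, and otherwise its failure makes the theorem trivial. Then $\ac BQ\le4\tau(B)$, so it suffices to prove
\begin{equation}\label{eq:goal}
\mu(W,G)\le C\ac\eta+C\tau(B).
\end{equation}

\medskip\noindent{\bf Truncation:}
Let $\xi_i'=\xi_i\one\{\|\xi_i\|_\infty\le B\}$, $\zeta_i=\xi_i'-\E\xi_i'$, $W'=\sum_i\xi_i'$ and $S=\sum_i\zeta_i$. For $m=1,2$ we have $|x|^m\le B^{m-3}x^2(|x|\wedge B)+B^m$, and hence
\[
\sum_i\E\big[|\xi_i(j)|^m\one\{\|\xi_i\|_\infty>B\}\big]\le B^{m-1}\eta .
\]
Because $\E\xi_i'=-\E[\xi_i\one\{\|\xi_i\|_\infty>B\}]$, it follows that $\|\E W'\|_\infty\le\eta$ and
\begin{equation}\label{eq:trunc}
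\|\zeta_i\|_\infty\le2B,\qquad \max_j\sum_i\E|\zeta_i(j)|^3\le8B^2\eta,\qquad \|\Cov(S)-\Sigma\|_{\max}\le2B\eta .
\end{equation}
The next three steps show that
\begin{equation}\label{eq:core}
\mu(S,G)\le C\ac\eta .
\end{equation}

\medskip\noindent{\bf Smoothing and Normalization:}
Set $\theta=K\eta/\sqrt L$, $\bar\Sigma=\Sigma+\theta^2I_p$ and $\bar B=\max\{B,K\eta/L\}$. We claim that $\bar\Sigma\succeq\bar B^2LI_p$. If $\bar B=K\eta/L$, then $\theta^2=\bar B^2L$. Otherwise $\eta<BL$, so that $B^2L\le\us^2$ by the definition of $\eta$.

Inequality \eqref{eq:core} is invariant under a common rescaling of all vectors and lengths, so we may assume $\bar B=1$. With $\delta=\eta/L$, we then have
\[
B\le1,\qquad \bar\Sigma\succeq LI_p,\qquad \delta\le1/K,\qquad \theta\ge K\delta .
\]
Take $G$ independent of $S$, and put
\[
V_t=\sqrt{1-t}\,S+\sqrt t\,G+\theta Z\quad(0\le t\le1),\qquad \bar\mu=\sup_t\mu(V_t,V_1).
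\]
By \eqref{eq:trunc}, $V_t\in\cV(2\delta)$. By Lemma~\ref{lem:smooth}, it is enough to show that $\bar\mu\le C\ac\eta$.

\medskip\noindent{\bf Interpolation:}
Fix a nonempty compact rectangle $A$ and $t\in(0,1)$. Let
\[
\eps=\eps_t=\min\big\{\kappa/2,\ \max\{\theta,\sqrt{tL}\}\big\}\ge\kappa K\delta/2 .
\]
The Gaussian part of $V_t$ has covariance $t\Sigma+\theta^2I_p$, which dominates both $\theta^2I_p$ and $t\bar\Sigma$, and hence $\eps^2I_p$. So $V_t$ has the law of $V+\eps Z$, where $V\in\cV(\kappa^2/4+2\delta)$ has the summands $\sqrt{1-t}\,\zeta_i$. Let $U$ be as in Lemma~\ref{lem:der}, and put $\phi_i(y)=\E U(V^i+\sqrt{1-t}\,y)$. The heat equation gives
\[
2\frac{d}{dt}\P(V_t\in A)=\sum_{j,k}\Sigma_{jk}\,\E\,\partial_{jk}U(V)-\frac1{1-t}\sum_i\E\langle\zeta_i,\nabla\phi_i(\zeta_i)\rangle .
\]
Replacing $\Sigma$ by $\Cov(S)$ changes the right side by at most $2\eta\sum_{j,k}|\E\,\partial_{jk}U(V)|$. After this replacement it equals
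\[
\frac1{1-t}\sum_i\Big\{\sum_{j,k}\Cov(\zeta_i)_{jk}\,\E\,\partial_{jk}\phi_i(\zeta_i)-\E\langle\zeta_i,\nabla\phi_i(\zeta_i)\rangle\Big\}.
\]
Expand both terms in the braces around $0$. The terms involving $\nabla\phi_i(0)$ and $\nabla^2\phi_i(0)$ cancel. By H\"older's inequality, for all $j,k,l$,
\begin{equation}\label{eq:holder}
\sum_i\E|\zeta_i(j)\zeta_i(k)\zeta_i(l)|\le8\delta L,\qquad \sum_i\E|\zeta_i(j)\zeta_i(k)|\;\E|\zeta_i(l)|\le8\delta L .
\end{equation}
Since $\delta L=\eta$, the remainders add up to at most $C\eta$ times the second sum in Lemma~\ref{lem:der}. Lemmas~\ref{lem:der} and~\ref{lem:count} therefore yield
\begin{equation}\label{eq:deriv}
\Big|\frac{d}{dt}\P(V_t\in A)\Big|\le C\eta\Big(\frac1{\eps_t}+\frac{\delta}{\eps_t^3}\Big)\Big(\E e^{-|M(V_t)|}+\ac\Big).
\end{equation}
As $L\ge1$ and $\theta\ge\delta$,
\begin{equation}\label{eq:int}
\int_0^1\Big(\frac1{\eps_t}+\frac\delta{\eps_t^3}\Big)dt\le C+\int_0^1\Big(\frac1{\sqrt t}+\frac{\delta}{\max\{\theta,\sqrt t\}^3}\Big)dt\le C+2+\frac{3\delta}\theta\le C .
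\end{equation}

\medskip\noindent{\bf Averaging over Enlargements:}
As in the mixed smoothing of \citet{CCK23}, we apply \eqref{eq:deriv} to $A^u$ and average over $u\in[0,\ell]$, with $\ell$ to be chosen. Note that $M_{A^u}=M-u$. The function $\psi(x)=\ell^{-1}\int_0^\ell e^{-|x-u|}du$ is unimodal, has integral $2$, and is at most $2/\ell$. Conditioning on $Z$ shows that $M(V_1)$ has a density bounded by $\ac$. The superlevel sets of $\psi(M(\cdot))$ are differences of nested rectangles, so
\[
\E\psi(M(V_t))\le2\ac+4\bar\mu/\ell .
\]
Together with \eqref{eq:int}, this gives, for every $t$,
\[
\frac1\ell\int_0^\ell|\P(V_t\in A^u)-\P(V_1\in A^u)|\,du\le C_*\eta\,(\ac+\bar\mu/\ell),
\]
where $C_*$ does not depend on $\ell$. Since $A\subseteq A^u\subseteq A^\ell$, we get
\[
\P(V_t\in A)-\P(V_1\in A)\le\ac\ell+C_*\eta(\ac+\bar\mu/\ell).
\]
The opposite difference obeys the same bound. To see this, start from $A^{-\ell}$ in place of $A$; if $A^{-\ell}$ is empty, then $\P(V_1\in A)\le\ac\ell$. Taking the supremum over $A$ and $t$ and choosing $\ell=2C_*\eta$, we obtain $\bar\mu\le6C_*\ac\eta$. This proves \eqref{eq:core}.

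\medskip\noindent{\bf Restoring the Large Summands:}
We return to the original units. By \eqref{eq:core} and $\|\E W'\|_\infty\le\eta$, we have $\mu':=\mu(W',G)\le C\ac\eta$. Let $T=\{i:\|\xi_i\|_\infty>B\}$ and $\Lambda=\sum_{i\in T}\|\xi_i\|_\infty$. Then
\[
|\P(W\in A)-\P(W'\in A)|\le\P(|M(W')|\le\Lambda).
\]
Let $\tilde\xi_1,\dots,\tilde\xi_n$ be new independent vectors, where $\tilde\xi_i$ has the law of $\xi_i$ given $\|\xi_i\|_\infty\le B$, or is zero if that event is null. Put $S_J=\sum_{i\notin J}\tilde\xi_i$. Given $T$ and $(\xi_i)_{i\in T}$, the vector $W'$ has the law of $S_T$.

If $T'$ is an independent copy of $T$, then $S_{T'}$ has the law of $W'$, and
\[
\|S_T-S_{T'}\|_\infty\le B|T|+B|T'|\le\Lambda+B|T'| .
\]
Also, $\P(|T'|\le2Q)\ge1/2$ by Markov's inequality. Hence, for fixed $T$ and $\Lambda$,
\[
\tfrac12\P(|M(S_T)|\le\Lambda)\le\P(|M(S_{T'})|\le2\Lambda+2BQ)\le4\ac(\Lambda+BQ)+2\mu' .
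\]
It follows that
\[
\mu(W,W')\le8\,\E[1\wedge\ac\Lambda]+8\ac BQ+4\mu'\le8\tau(B)+C\ac\eta ,
\]
and \eqref{eq:goal} is proved. \qed

\appendix

\section{Proofs of Lemmas~\ref{lem:smooth}--\ref{lem:stab}}\label{app:easy}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $\Delta(A)=\P(S\in A)-\P(G\in A)$ and $b=4\,\E\|\theta Z\|_\infty\le C\theta\sqrt L$. The event $\|\theta Z\|_\infty\le b$ has probability at least $3/4$. On it, $A\subseteq A^b-\theta Z\subseteq A^{2b}$ and $A^{-2b}\subseteq A^{-b}-\theta Z\subseteq A$, so that
\[
\Delta(A^b-\theta Z)\ge\Delta(A)-2\ac b,\qquad -\Delta(A^{-b}-\theta Z)\ge-\Delta(A)-2\ac b .
\]
If $\mu(S,G)>2\ac b$, taking expectations and then the supremum over $A$ gives
\[
\mu(S+\theta Z,G+\theta Z)\ge\tfrac34\big(\mu(S,G)-2\ac b\big)-\tfrac14\mu(S,G).
\]
The lemma follows in either case.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ibp}]
Let $a_j$ minimize $\frac12a^\top\bar\Sigma a-a(j)+\kappa\|a\|_1$. The optimality conditions give
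\[
\|\bar\Sigma a_j-e_j\|_\infty\le\kappa,\qquad a_j^\top\bar\Sigma a_j+\kappa\|a_j\|_1=a_j(j).
\]
Since $\bar\Sigma\succeq LI_p$, we get $La_j(j)^2\le a_j(j)$, that is, $a_j(j)\le1/L$. Thus $\|a_j\|_1\le1/(\kappa L)$ and $a_j^\top\bar\Sigma a_j\le1/L$. Now \eqref{eq:dual} follows from $\|\Xi-\bar\Sigma\|_{\max}\le\kappa^2L$.

Gaussian integration by parts shows that $\Gamma$ contributes nothing to the difference in \eqref{eq:ibp}. With $\phi_i(y)=\E f(V^i+y)$, the contribution of $\zeta_i$ is
\[
\E\langle\Cov(\zeta_i)a,\nabla\phi_i(\zeta_i)\rangle-\E[\langle a,\zeta_i\rangle\phi_i(\zeta_i)].
\]
When both terms are expanded around $0$, the parts involving $\phi_i(0)$ and $\nabla\phi_i(0)$ cancel. Inequalities \eqref{eq:holder} hold for every member of $\cV(\kappa^2)$. They bound the sum of the remainders by $12\delta L\|a\|_1\Rem(f,V)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
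For an exponential sum $P$ and $\|y\|_\infty\le4$, we have $P(x+y)\ge e^{-8\lambda}P(x)$ and
\[
|\partial_{j_1\cdots j_m}P(x+y)|\le e^{8\lambda}\sum_kc_ke^{\langle w_k,x\rangle}|w_k(j_1)|\cdots|w_k(j_m)| .
\]
The right side sums over $j_1,\dots,j_m$ to at most $CP(x)$. The product and quotient rules give \eqref{eq:stab}.

The case $m=0$ compares $\omega(V)$ with $\omega(V^i)$. The case $m=2$ gives $|\frac d{dv}\E\omega(V+\sqrt vZ)|\le C\,\E\omega(V+\sqrt vZ)$, and Gronwall's inequality completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:conc}}\label{app:conc}

Let $F(u)=\int_{-\infty}^uk_\eps$. Then
\[
0\le F\le\pi,\qquad k_\eps\le1/\eps,\qquad |k_\eps'|\le k_\eps/\eps,\qquad |k_\eps''|\le k_\eps/\eps^2 .
\]

(i) Define
\[
\mathcal D(V)=\frac{\sup_u\E[k_\eps(V(j)-u)\omega(V)]}{\E[(H\omega)(V)]}\le\frac1\eps .
\]
For $V\in\cV(\kappa^2)$, apply \eqref{eq:ibp} with $a=a_j$ and $f(x)=F(x(j)-u)\omega(x)$. The vector $h=\Xi a_j$ has $h(j)\ge1/2$ and $\|h\|_\infty\le2$. By \eqref{eq:H} and \eqref{eq:stab},
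\[
\E[k_\eps(V(j)-u)\omega(V)]\le C\,\E[(H\omega)(V)]+C\delta\Rem(f,V).
\]
In $\Rem(f,V)$, the terms in which some derivative falls on $\omega$ total at most $C\eps^{-1}\E\omega(V)$. This follows from \eqref{eq:stab}, because $\|y-\zeta_i\|_\infty\le4$. The one remaining term contains $F''\omega$. By Lemma~\ref{lem:stab}, it is at most $C\eps^{-1}\max_i\mathcal D(V^i)\,\E[(H\omega)(V)]$. Since $\delta/\eps\le2/(\kappa K)$, for large $K$ we obtain
\[
\mathcal D(V)\le C+\tfrac12\max_i\mathcal D(V^i),
\]
where the maximum is zero if no summands remain.

If $V\in\cV(\kappa^2/2)$, then \eqref{eq:remove} allows us to iterate this inequality $N=\lfloor\kappa^2\delta^{-2/3}/8\rfloor$ times. As $2^{-N}\le C\delta\le C\eps$, we conclude that $\mathcal D(V)\le2C+2^{-N}/\eps\le C$.

(ii) Take
\[
a=a_j-\frac{(\Xi a_j)(l)}{(\Xi a_l)(l)}\,a_l,\qquad f(x)=F(x(j)-u)\,k_\eps(x(l)-u')\,\omega(x).
\]
By \eqref{eq:dual}, $h=\Xi a$ satisfies $h(l)=0$, $h(j)\ge1/2$ and $\|h\|_\infty\le2$. Also $\|a\|_1\le2/(\kappa L)$ and $|\langle a,x\rangle|\le CH(x)$. So \eqref{eq:ibp} bounds the left side of (ii) by
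\[
C\,\E[k_\eps(V(l)-u')(H\omega)(V)]+C\delta\Rem(f,V).
\]
The proof of (i) applies equally to $H\omega$, so the first term is at most $C\,\E[(H^2\omega)(V)]$.

In $\Rem(f,V)$, the terms with a derivative on $\omega$ total at most $C\eps^{-2}\E\omega(V)$. There are four other terms, and each integrand is bounded by $C\eps^{-2}k_\eps(x(l)-u')\omega(x)$ at $x=V^i+y$. Since $V^i\in\cV(\kappa^2/2)$ for large $K$, part (i) and Lemma~\ref{lem:stab} bound their expectations by $C\eps^{-2}\E[(H\omega)(V)]$. \qed

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

Put $N(x)=P_1(x)e^{-\lambda M(x)}\in[1,2p]$, a soft count of the faces that compete for the maximum $M(x)$. Using $P_2\ge e^{2\lambda M}$, and treating $M\ge0$ and $M<0$ separately, we find
\begin{equation}\label{eq:chi}
\chi\le N(1+N)^8e^{-\lambda|M|}\le(3p)^9e^{-|M|}.
\end{equation}

\medskip\noindent{\bf Removing $H$:}
The constants in this step do not depend on $C_0$ or $\lambda$. We have $|2L\langle a_j,\zeta_i\rangle|\le4/\kappa$ and $a_j^\top\Xi a_j\le2/L$. Hence $\E e^{\pm2L\langle a_j,V\rangle}\le e^{CL}$.

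Tilt the joint law of the summands by $e^{\pm2L\langle a_j,V\rangle}$. They remain independent, $\Gamma$ is merely shifted, and the law of each $\zeta_i$ is multiplied by a density bounded above and below by constants. So, under the tilted law, $V(k)$ has variance at least $c\,\Xi_{kk}\ge c\,\sm^2/2$. Its non-Gaussian summands are bounded by $2$. By the univariate Berry--Esseen theorem, $V(k)$ lies in any given unit interval with tilted probability at most $C/\sm\le C\ac$.

Since $e^{-|M|}\le\sum_{k,\pm}e^{-|d_k^\pm|}$, it follows that
\[
\E\big[\cosh(2L\langle a_j,V\rangle)\,e^{-|M(V)|}\big]\le e^{CL}\ac .
\]
Now $(H-1)^2\le e^{-2C_0L}p\sum_j\cosh(2L\langle a_j,\cdot\rangle)$. In view of \eqref{eq:chi}, we can fix $C_0\ge50$ so that $\E[((H-1)^2\chi)(V)]\le\ac$. Consequently,
\begin{equation}\label{eq:noH}
\E[(H\chi)(V)]\le\E[(H^2\chi)(V)]\le2\,\E\chi(V)+2\ac .
\end{equation}

\medskip\noindent{\bf Bounding $\E\chi(V)$:}
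Consider the weights and directions
\[
f_j^\pm=e^{\lambda d_j^\pm}(1+P_1)^8(1+P_2)^{-5},\qquad h_j^\pm=\pm\Xi a_j .
\]
Then $\sum_{j,\pm}f_j^\pm=\chi$ and $f_j^\pm\le\chi/N$. Put $w_{m,j}=(e^{m\lambda d_j^+}+e^{m\lambda d_j^-})/(1+P_m)$, so that $\sum_jw_{m,j}\le1$. By \eqref{eq:dual},
\[
\partial_{h_j^\pm}d_j^\pm\ge1-2\kappa,\qquad \big|\partial_{h_j^\pm}\log(1+P_m)\big|\le m\lambda(2\kappa+w_{m,j}).
\]
As $\sum_{j,\pm}f_j^\pm w_{m,j}\le2\chi/N$, we obtain
\[
\sum_{j,\pm}\partial_{h_j^\pm}f_j^\pm\ge\lambda\chi\Big(1-38\kappa-\frac{36}N\Big)\ge\frac\lambda2\chi-36\lambda\chi\one\{N<120\}\ge\frac\lambda2\chi-Ce^{-|M|},
\]
where the last step uses the first inequality in \eqref{eq:chi}.

On the other hand, $\Rem(f_j^\pm,V)\le C\,\E f_j^\pm(V)$ by \eqref{eq:stab}. Thus \eqref{eq:ibp}, \eqref{eq:H} and \eqref{eq:noH} give
\[
\sum_{j,\pm}\E\,\partial_{h_j^\pm}f_j^\pm(V)\le(C_0+2)\,\E[(H\chi)(V)]+C\delta\,\E\chi(V)\le(2C_0+4+C\delta)\,\E\chi(V)+C\ac .
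\]
Recall that $\lambda/2=2C_0+6$, and take $K$ so large that $C\delta\le1$. The last two displays then imply $\E\chi(V)\le C(\E e^{-|M(V)|}+\ac)$. Combining this with \eqref{eq:noH} proves the lemma. \qed

\section{Proof of Lemma~\ref{lem:der}}\label{app:der}

For $J\subseteq\{1,\dots,p\}$ with $1\le|J|\le4$, define the weight
\[
\omega_J=\Big(\frac{1+P_1}{1+P_2}\Big)^5\prod_{j\in J}\big(e^{\lambda d_j^+}+e^{\lambda d_j^-}\big),\qquad\text{and put}\qquad \Omega_J=\E[(H^2\omega_J)(V+\eps Z)].
\]
Then $\sum_J\omega_J\le\chi$, so $\sum_J\Omega_J\le\Omega$.

\medskip\noindent{\bf A Pointwise Bound:}
We claim that, if $1\le m\le4$ and $J=\{j_1,\dots,j_m\}$, with repetitions allowed, then
\begin{equation}\label{eq:point}
|\partial_{j_1\cdots j_m}U|\le C\eps^{-m}\,\omega_J\prod_{j\in J}\big(\eps k_\eps(d_j^+)+\eps k_\eps(d_j^-)\big).
\end{equation}
Indeed, $U(x)=\prod_ju_j(x(j))$, where $u_j=\Phi(-d_j^+/\eps)-\Phi(d_j^-/\eps)\in[0,1]$. For $1\le\nu\le4$,
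\[
|u_j^{(\nu)}|\le C\eps^{-\nu}\sum_\pm e^{-(d_j^\pm)^2/(4\eps^2)}.
\]
Suppose that $M>0$, and that this maximum is attained in the coordinate $j_0$. Then $u_{j_0}\le e^{-M^2/(2\eps^2)}$, and both $|d_{j_0}^\pm|$ are at least $M$. Whether or not $j_0\in J$, and trivially also when $M\le0$, we get
\[
|\partial_{j_1\cdots j_m}U|\le C\eps^{-m}e^{-M_+^2/(8\eps^2)}\prod_{j\in J}\sum_\pm e^{-(d_j^\pm)^2/(8\eps^2)},\qquad M_+=\max\{M,0\}.
\]
Since $\eps\le1$, we have $e^{-d^2/(8\eps^2)}\le C\eps k_\eps(d)e^{\lambda d}$ for all real $d$. Since $P_2\le e^{\lambda M}P_1$, we also have
\[
e^{-M_+^2/(8\eps^2)}\le Ce^{-5\lambda M_+}\le C\Big(\frac{1+P_1}{1+P_2}\Big)^5 .
\]
This proves \eqref{eq:point}.

\medskip\noindent{\bf A First Estimate:}
For large $K$, \eqref{eq:remove} shows that $V$ and all $V^i$ lie in $\cV(\kappa^2/3)$. It also shows that any $V'$ obtained from $V$ by removing at most two summands lies in $\cV(\kappa^2/2)$. Keep one factor of the product in \eqref{eq:point}, bound the others by $2$, and apply Lemma~\ref{lem:conc}(i) to the weight $H\omega_J$. With Lemma~\ref{lem:stab}, this gives
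\begin{equation}\label{eq:crude}
\E\big[H(V')\,|\partial_{j_1\cdots j_m}U(V'+y)|\big]\le C\eps^{1-m}\Omega_J,\qquad\|y\|_\infty\le4 .
\end{equation}
Each $J$ arises from a bounded number of tuples. Summing \eqref{eq:crude} with $m=2$ therefore proves the first assertion.

\medskip\noindent{\bf Third Derivatives:}
Let $T_{jkl}$ be the summand in the second assertion. It is symmetric in its indices. If $j,k,l$ are distinct, keep two factors in \eqref{eq:point} and apply Lemma~\ref{lem:conc}(ii) to obtain
\begin{equation}\label{eq:distinct}
T_{jkl}\le C\eps^{-1}(1+\delta\eps^{-2})\,\Omega_{\{j,k,l\}} .
\end{equation}
For a repeated index, apply \eqref{eq:ibp} to $V^i$, with $a=a_j$ and $f=\partial_{jk}U(\cdot+y)$, where $k=j$ is allowed. The direction $h=\Cov(V^i)a_j$ has $h(j)\ge1/2$ and $|h(l)|\le2\kappa$ for $l\ne j$. Using \eqref{eq:H}, and \eqref{eq:crude} with $m=2$ and $m=4$, we find
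\[
T_{jjk}\le4\kappa\sum_lT_{jkl}+C\eps^{-1}\Omega_{\{j,k\}}+C\delta\eps^{-3}\sum_{l,l'}\Omega_{\{j,k,l,l'\}} .
\]
The sum of $T_{jkl}$ over triples with a repeated index is at most $3\sum_{j,k}T_{jjk}$. Adding \eqref{eq:distinct}, we arrive at
\[
\sum_{j,k,l}T_{jkl}\le12\kappa\sum_{j,k,l}T_{jkl}+C(\eps^{-1}+\delta\eps^{-3})\,\Omega .
\]
The left side is finite and $12\kappa<1/2$, so the second assertion follows. \qed

\section{Proof of Corollary~\ref{cor:main}}\label{app:cor}

(a) We have $\gamma(B)\le B^{3-q}\beta_q$ and $\tau(B)\le\ac B^{1-q}\beta_q$. Apply Theorem~\ref{thm:main} with $B=\us/\sqrt L$ and with $B=(\beta_q/L)^{1/q}$. For \eqref{eq:third}, use \eqref{eq:naz}.

(b) Take $B=\us/\sqrt L$, and use \eqref{eq:naz} and $\tau(B)\le\sum_i\P(\|\xi_i\|_\infty>B)$.

(c) Take the same $B$, and put $x=B\sqrt n/D$. If $x<2L$, then $\us^2\le\sm^2\le2D^2$ implies $D^3L^{3/2}/(\sm\us^2\sqrt n)\ge1/4$, and there is nothing to prove. If $x\ge2L$, then $\gamma(B)\le CD^3/\sqrt n$ and
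\[
\tau(B)\le\frac{\ac}{B^2}\sum_{i,j}\E\big[|\xi_i(j)|^3\one\{|\xi_i(j)|>B\}\big]\le\frac{C\ac D^3}{B^2\sqrt n}\,pe^{-x/2}\le\frac{C\ac D^3}{B^2\sqrt n}.
\]
Theorem~\ref{thm:main} and \eqref{eq:naz} give the claim. \qed

\section{Proof of the Lower Bound in Theorem~\ref{thm:lower}}\label{app:lower}

We construct two sums with the same covariance that are far from each other. One of them must then be far from the Gaussian law. Throughout, $p\ge p_0$ with $p_0$ sufficiently large.

Let $y$ equal $2$ or $-1$ with probabilities $1/3$ and $2/3$, and put $\varphi(v)=\E e^{vy}$. Since
\[
\varphi(v)-\varphi(-v)=\tfrac23(\sinh2v-2\sinh v)>0\qquad(v>0),
\]
there is $c_1\in(0,1/10)$ with $\varphi(v)\ge e^{8c_1}\varphi(-v)$ on $[1/2,4]$.

Let $0<s\le1$, $u=s/\sqrt L$ and $m=\lfloor\sqrt p\rfloor$. Let $N$ be an integer with $1\le N\le\min\{c_1L/2,\,1/s\}$. For $j,k\le m$, set
\[
W^\pm(j,k)=16g_j+Y^\pm_{jk},\qquad Y^\pm_{jk}=sg_{jk}\pm u\sum_{i=1}^Ny_{ijk},
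\]
where the $g$'s are standard normal, the $y$'s are copies of $y$, and all are independent. The remaining $p-m^2$ coordinates are independent standard normals. Both vectors have the same covariance, with $\sm\ge1$ and $\us\ge s$.

\medskip\noindent{\bf Comparing the Block Maxima:}
Let $\bar\Phi=1-\Phi$, and let $\mathsf h=\Phi'/\bar\Phi$ be the Gaussian hazard rate. It satisfies $0\le\mathsf h'\le1$, and $z\le\mathsf h(z)\le z+1$ for $z\ge0$. Hence
\[
\bar\Phi(z)\,e^{\mathsf h(z)w-w^2/2}\le\bar\Phi(z-w)\le\bar\Phi(z)\,e^{\mathsf h(z)w}.
\]
For $z\in[\sqrt L/2,3\sqrt L]$, the number $v=\mathsf h(z)/\sqrt L$ lies in $[1/2,4]$. Put $\Delta=c_1Nu$. Using $w=(\sum_iy_{ijk}-c_1N)/\sqrt L$, for which $|w|\le3N/\sqrt L$, we get
\[
\P(Y^+_{jk}>sz+\Delta)\ge\bar\Phi(z)\varphi(v)^Ne^{-4c_1N-9N^2/(2L)}\ge\bar\Phi(z)\varphi(-v)^N\ge\P(Y^-_{jk}>sz).
\]
Also, $|Y^+_{jk}-Y^-_{jk}|\le4Nu$. Let $T^\pm$ have the law of $\max_kY^\pm_{jk}$, and couple $T^+$ and $T^-$ by their quantiles. Then $T^+\ge T^--4Nu$ always, and $T^+\ge T^-+\Delta$ on the event
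\[
E=\{s\sqrt L/2\le T^-\le3s\sqrt L\}.
\]
Since $|Y^-_{jk}/s-g_{jk}|\le\sqrt L/10$, Gaussian tail bounds give $\P(E^c)\le1/p$.

\medskip\noindent{\bf Comparing the Sums:}
Put $\pi^\pm=\E\bar\Phi((r-T^\pm)/16)$, and choose $r$ so that $\pi^-=1/m$. Then $\bar\Phi(r/16)\le2/m$, so $r/16\ge\sqrt L/2$. On $E$ we therefore have $(r-T^--\Delta)/16\ge\sqrt L/4$, and
\[
\bar\Phi\Big(\frac{r-T^+}{16}\Big)\ge\Big(1+\frac{c_1Ns}{64}\Big)\bar\Phi\Big(\frac{r-T^-}{16}\Big).
\]
On $E^c$, replacing $T^-$ by $T^+$ lowers $\bar\Phi$ by at most $Ns$. Thus
\[
\pi^+-\pi^-\ge\frac{c_1Ns}{64}\Big(\frac1m-\frac1p\Big)-\frac{Ns}p\ge\frac{cNs}m .
\]
The blocks are independent and $Ns\le1$, so
\begin{equation}\label{eq:gap}
\P\big(\max_{j,k}W^-(j,k)\le r\big)-\P\big(\max_{j,k}W^+(j,k)\le r\big)=(1-\pi^-)^m-(1-\pi^+)^m\ge cNs .
\end{equation}

\medskip\noindent{\bf Choosing the Parameters:}
Each of the $N$ non-Gaussian summands $\pm u(y_{ijk})_{j,k}$ contributes at most $8u^q$ to $\beta_q$. Since $q>2$, splitting the Gaussian part into many i.i.d.\ summands makes its contribution less than $\beta/2$. Put $\nu=\beta/(16u^q)$.

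If $\nu\ge1$, take $N=\lfloor\min\{\nu,c_1L/2,1/s\}\rfloor$. If $\nu<1$, take $N=1$ and multiply the non-Gaussian summand by an independent Bernoulli variable of mean $\nu$. This multiplies the difference in \eqref{eq:gap} by $\nu$, and the two covariances remain equal. In both cases $\beta_q\le\beta$, and we obtain
\begin{equation}\label{eq:low}
\mu_q^*(p,s,\beta)\ge c\min\{\beta L^{q/2}s^{1-q},\ Ls,\ 1\}.
\end{equation}
The first two entries coincide at $s_*=\beta^{1/q}L^{1/2-1/q}$, where both equal $\beta^{1/q}L^{3/2-1/q}$. If $s\ge s_*$, then \eqref{eq:low} is the desired bound. If $0\le s<s_*$, apply \eqref{eq:low} at $\min\{s_*,1\}$ and use that $\mu_q^*$ is nonincreasing in $s$. \qed

\end{document}
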